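\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand\rr{\mathbb{R}}
\newcommand\nn{\mathbb{N}}
\newcommand\ff{\mathbb{F}}
\newcommand\ee{\mathbb{E}}
\newcommand\conv{\operatorname{conv}}
\newcommand\var{\operatorname{var}}
\newcommand\Odd{\mathrm{Odd}}
\newcommand\Even{\mathrm{Even}}

\title{Scalar Gates in Tropical Circuits for 0/1 Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tropical circuit maximizes a linear function over a polytope with the operations
$\max$ and $+$. Hertrich and Stargalla asked whether multiplication by positive
constants can make such a circuit smaller when the polytope has 0/1 vertices.
We show that it can: there are explicit 0/1 polytopes in $\rr^d$ which have circuits
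of size $O(d)$ with one multiplication by $1/2$, and require size $2^{\Omega(d)}$
without it. We also construct 0/1 polytopes which have scalar circuits of
quasi-polynomial size and planar projections with $2^{\Omega(\sqrt d)}$ vertices.
Hence scalar circuits admit neither depth reduction nor a reduction to small
denominators. Finally, we show that on a class of 0/1 polytopes scalar circuits are
as powerful as unrestricted Boolean circuits, up to a quasi-polynomial overhead.
The last two results come from an interactive proof in which maxima are the moves of
the prover and averages are the coin tosses of the verifier.
\end{abstract}

\section{Introduction}

Let $P\subseteq\rr^d$ be a polytope with 0/1 vertices, and let
$h_P(c)=\max_{x\in P}\langle c,x\rangle$ be its support function. To evaluate $h_P$
is to solve the combinatorial optimization problem described by $P$. Many dynamic
programs do this with maxima and additions only, and tropical circuits are the
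standard model for such programs. Exponential lower bounds in this model go back to
Jerrum and Snir~\cite{JS82}, who proved them for bipartite matchings and for directed
spanning trees. Jukna's book~\cite{Jukna} surveys the subject.

Hertrich and Stargalla~\cite{HS26} recently added gates which multiply by a positive
constant. The resulting \emph{scalar tropical circuits} can simulate monotone maxout
neural networks. They showed that the two problems of Jerrum and Snir remain
exponentially hard in this model, and asked for the general picture: is there any
0/1 polytope for which scalar gates reduce the size of a circuit, or can lower bounds
for ordinary tropical circuits be transferred \cite[Section~1.3]{HS26}?
Fractional constants look useless for a function whose coefficients are all $0$ or
$1$. On the other hand, they are known to reduce the \emph{depth} that a ReLU network
needs for the maximum of $n$ numbers~\cite{HHL23,BBHSY}. Part of the motivation
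in~\cite{HS26} was to find out whether the same can happen for size.

We answer this question: one multiplication by $1/2$ can bring the size down from
exponential to linear. In our first example the polytope $2P$ has a small ordinary
circuit, so one might hope that scalar gates never do more than divide by a small
integer at the end. We show that this fails too. Our tool is the number of vertices
of planar projections of $P$. Such vertex counts were combined with depth reduction
as an approach to circuit lower bounds in~\cite{KPTT}, and they were developed for
monotone circuits by Hrube\v{s} and Yehudayoff~\cite{HY23}. The latter paper contains
small monotone circuits with exponentially large projections, but for polynomials of
exponential degree. With scalar gates we obtain large projections for 0/1 polytopes.
The same construction lets a scalar circuit simulate an arbitrary Boolean circuit,
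although it has no subtraction.

\subsection*{Organization of the paper}

Section~\ref{circuits} defines the model and states our three theorems.
The separation between linear and exponential size is proved in Section~\ref{first}.
In Section~\ref{games} we turn an interactive proof into a scalar circuit, and in
Section~\ref{applications} we derive the other two theorems from this construction.
Their upper bounds are quasi-polynomial, and we have not been able to make them
polynomial. This and two other questions are listed at the end. The appendix contains
the simulation of scalar circuits by Boolean circuits.

\section{Scalar Tropical Circuits}\label{circuits}

A \emph{tropical circuit} is a directed acyclic graph whose inputs hold one of the
variables $c_1,\dots,c_d$ or the constant $0$, and whose other gates compute the
maximum or the sum of two predecessors. In a \emph{scalar circuit} a gate may also
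multiply one predecessor by a positive real constant. A circuit \emph{computes} the
polytope $P$ if its output equals $h_P(c)$ for all $c\in\rr^d$. Its size is the number
of gates. Scalar gates are not counted in~\cite{HS26}; all our statements hold under
either convention. Since
\[
h_{\conv(P\cup Q)}=\max(h_P,h_Q),\qquad h_{P+Q}=h_P+h_Q,\qquad
h_{\alpha P}=\alpha h_P\quad(\alpha>0),
\]
a scalar circuit is a recipe for building $P$ from the origin and the unit vectors by
convex hulls of unions, Minkowski sums and dilations. By substituting sums of
variables for its inputs, we obtain a circuit for the image of $P$ under any linear
map with a 0/1 matrix.

\begin{theorem}\label{linear}
For infinitely many $d$ there is an explicit 0/1 polytope $P\subseteq\rr^d$ with the
following properties.
\begin{enumerate}
\item $P$ has a scalar circuit of size $O(d)$ whose only scalar gate multiplies the
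output by $1/2$.
\item Every tropical circuit for $P$ has size $2^{\Omega(d)}$.
\end{enumerate}
\end{theorem}

Both bounds are optimal up to the implied constants, because every 0/1 polytope has a
tropical circuit of size $O(d2^d)$.

Let $\Odd_d$ and $\Even_d$ be the sets of vectors in $\{0,1\}^d$ with an odd and an even
number of ones. For $S\subseteq\Even_d$ we write
\[
P[S]=\conv(\Odd_d\cup S).
\]
This is the unit cube with some pairwise nonadjacent vertices cut off, as in
Jeroslow's work on the parity polytope~\cite{Jer75}. The odd vertices serve to hide
fractional points, by the following observation.

\begin{lemma}\label{swap}
If $a,b\in\Even_d$ are distinct, then $(a+b)/2\in\conv(\Odd_d)$.
\end{lemma}
\begin{proof}
Exchange the entries of $a$ and $b$ in one coordinate where they differ. Both vectors
become odd, and their sum does not change.
\end{proof}

\begin{example}
Take $A=\{0000,1100,0011,1111\}$ and $B=\{0000,0110,1001,1111\}$. The midpoint of
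$1100\in A$ and $0110\in B$ is also the midpoint of the odd vectors $0100$ and $1110$.
Only $0000$ and $1111$ stick out of $\conv(\Odd_4)$ when we average $A$ with $B$. So
$\max\bigl(h_{\conv(\Odd_4)},\frac12(h_{\conv A}+h_{\conv B})\bigr)$ is the support
function of $P[A\cap B]$.
\end{example}

A \emph{shadow} of $P$ is its image under a linear map to $\rr^2$. If the function
$\lambda\mapsto h_P(\alpha+\lambda\beta)$ has $N$ linear pieces, then the shadow given
by $x\mapsto(\langle\alpha,x\rangle,\langle\beta,x\rangle)$ has at least $N$ vertices.
A 0/1 polytope with a tropical circuit of quasi-polynomial size has shadows of
quasi-polynomial size~\cite{HY23}. Scalar circuits behave differently.

\begin{theorem}\label{shadow}
Let $n\ge2$ and $d=n(n+1)$. There is a 0/1 polytope $P\subseteq\rr^d$ which has a scalar
circuit of size $d^{O(\log d)}$, and whose support function has at least $2^{n-1}$
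linear pieces on some line.
\end{theorem}

For $S\subseteq\{0,1\}^k$, let $S^{(2)}=\{(a,a):a\in S\}\subseteq\Even_{2k}$. Boolean
circuits below have arbitrary gates of fan-in two.

\begin{theorem}\label{boolean}
Let $S\subseteq\{0,1\}^k$ and $s\ge k\ge2$. If membership in $S$ is decided by a Boolean
circuit of size $s$, then $P[S^{(2)}]$ has a scalar circuit of size $s^{O(\log s)}$.
Conversely, if $P[S^{(2)}]$ has a scalar circuit of size $s$, then membership in $S$ is
decided by a Boolean circuit of size $s^{O(1)}$.
\end{theorem}

\begin{remark}
The circuits that we construct for Theorems~\ref{shadow} and~\ref{boolean} use no
scalar other than $1/2$. For linear programs with auxiliary variables, a simulation of
Boolean circuits is classical (see~\cite{Yan91}). It gives nothing here, since scalar
circuits can be exponentially larger than linear programs~\cite{HS26}.
\end{remark}

\section{Proof of Theorem~\ref{linear}}\label{first}

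We first show that a scalar circuit can intersect two sets. We then choose two easy
sets whose intersection is hard.

\begin{lemma}\label{intersect}
Let $A,B\subseteq\Even_d$ be such that $\conv A$ and $\conv B$ have tropical circuits of
size at most $s$. Then $2P[A\cap B]$ has a tropical circuit of size $2s+O(d)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{swap}, every point of $A+B$ lies in $2\conv(\Odd_d)$ or in $2(A\cap B)$.
Also $2(A\cap B)\subseteq A+B$. Therefore
\[
h_{2P[A\cap B]}=\max\bigl(h_{\conv(\Odd_d)}+h_{\conv(\Odd_d)},\ h_{\conv A}+h_{\conv B}\bigr).
\]
The support functions $o_d$ and $e_d$ of $\conv(\Odd_d)$ and $\conv(\Even_d)$ are computed
with $O(d)$ gates from $o_1=c_1$, $e_1=0$ and
\[
o_i=\max(o_{i-1},e_{i-1}+c_i),\qquad e_i=\max(e_{i-1},o_{i-1}+c_i).\qedhere
\]
\end{proof}

For the lower bound we use the classical decomposition of a monotone circuit into
rectangles (see~\cite{JS82,Jukna}). A \emph{balanced rectangle} is a sumset $X+Y$, where
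for some partition $E_1\cup E_2$ of the coordinates with $|E_1|,|E_2|\ge d/3$ the
vectors of $X\subseteq\{0,1\}^d$ are supported on $E_1$ and those of
$Y\subseteq\{0,1\}^d$ on $E_2$.

\begin{lemma}\label{rectangles}
Let $d\ge2$ and $S\subseteq\Even_d$. If $P[S]$ has a tropical circuit of size $s$, then
$S$ is a union of at most $4s$ balanced rectangles.
\end{lemma}
\begin{proof}
Put $V=\Odd_d\cup S$. Each gate $g$ produces a nonempty set $X_g\subseteq\nn^d$: an
input produces the origin or a unit vector, a max gate takes a union, and an addition
gate takes a sumset. The set produced at the output has convex hull $P[S]$. Since all
integer points of $P[S]$ are vertices, this set is $V$.

Let $\var(g)$ be the union of the supports of the vectors in $X_g$, and let
$Y_g=\{y\in\nn^d: y+X_g\subseteq V\}$. Vectors of $Y_g$ vanish on $\var(g)$, because $V$
consists of 0/1 vectors. Given $x\in V$, we walk down from the output and maintain
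$x\in X_g+Y_g$. At a max gate we go to a predecessor which produces the required vector
of $X_g$. At an addition gate we go to the predecessor with the larger set $\var$. Stop
at the first step $g\to g'$ with $|\var(g')|\le2d/3$.

If $g$ is an addition gate, then $|\var(g')|>d/3$ and $x$ lies in the balanced rectangle
$X_{g'}+Y_{g'}$. If $g$ is a max gate, then $x\in X_{g'}+Y_g$. This rectangle is balanced
too: take for $E_1$ a set of size $\lfloor2d/3\rfloor$ between $\var(g')$ and $\var(g)$.
In both cases the rectangle is contained in $V$ and depends only on the pair $(g,g')$.
Hence $V$ is a union of at most $2s$ balanced rectangles. The even vectors of a
rectangle $X+Y$ form two rectangles, obtained by taking both summands even or both odd.
\end{proof}

Our hard set is the cycle space of an expander. De Colnet and Mengel~\cite{CM21} proved
a rectangle bound for such sets in terms of treewidth; we give a direct proof of the
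case that we need.

Let $G$ be a simple connected $14$-regular bipartite graph with $n$ vertices and second
largest eigenvalue at most $2\sqrt{13}$. Lubotzky, Phillips and Sarnak~\cite{LPS88}
construct such graphs for infinitely many $n$. The second smallest eigenvalue of the
Laplacian of $G$ exceeds $6$. Therefore every set $U$ of at most $n/2$ vertices has at
least $3|U|$ outgoing edges, and $G$ is $3$-connected by Fiedler's
inequality~\cite{Fie73}. We index the coordinates by the $d=7n$ edges of $G$.

Let $A$ be the set of edge sets which have even degree at every left vertex, and
define $B$ in the same way for the right vertices. Each of them is a product of $n/2$
copies of $\Even_{14}$. So they lie in $\Even_d$, and their convex hulls have tropical
circuits of size $O(d)$. The set $S=A\cap B$ is the cycle space of $G$ over $\ff_2$,
and $|S|=2^{d-n+1}$.

\begin{lemma}\label{small}
If $n\ge51$, every balanced rectangle contained in $S$ has at most $2^{-n/102}|S|$
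elements.
\end{lemma}
\begin{proof}
Let $X+Y\subseteq S$ be a nonempty balanced rectangle with partition $E_1\cup E_2$. Call
a vertex \emph{mixed} if it meets both $E_1$ and $E_2$, and let $b$ be the number of
mixed vertices. Let $U_i$ be the set of vertices which meet only $E_i$, and assume that
$|U_1|\le|U_2|$. All edges leaving $U_1$ end at mixed vertices, so $3|U_1|\le14b$. Also
$14(|U_1|+b)\ge2|E_1|\ge14n/3$. It follows that $b\ge n/17\ge3$.

Let $G_i$ be the graph formed by the edges of $E_i$ and their endpoints, and let
$\kappa_i$ be its number of components. We claim that
\begin{equation}\label{components}
\kappa_1+\kappa_2\le5b/6 .
\end{equation}
A component which is a single edge has two mixed vertices. Any other component $K$ has
at least three. This is clear if all vertices of $K$ are mixed or if $K$ spans $G$.
Otherwise the mixed vertices of $K$ separate its other vertices from the rest of $G$,
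and we use $3$-connectivity. Now let each component share one unit of charge equally
among its mixed vertices. A mixed vertex lies in one component of each $G_i$, and these
cannot both be single edges. It thus receives at most $1/2+1/3$, which
proves~(\ref{components}).

The difference modulo $2$ of two vectors of $X$ lies in $S$ and is supported on $E_1$, so
it belongs to the cycle space of $G_1$. The same holds for $Y$ and $G_2$. The two graphs
have $d$ edges and $n+b$ vertices in total, whence
\[
\log_2(|X||Y|)\le d-(n+b)+\kappa_1+\kappa_2\le d-n-b/6\le\log_2|S|-n/102.\qedhere
\]
\end{proof}

Take $P=P[S]$. The first part of Theorem~\ref{linear} follows from
Lemma~\ref{intersect}. By Lemmas~\ref{rectangles} and~\ref{small}, every tropical circuit
for $P$ has size at least $2^{d/714}/4$.~$\Box$

\begin{remark}
The polytope can be made homogeneous by replacing each vertex $x$ with
$(x,\mathbf1-x)$. In the circuits for $\Odd_d$, $A$ and $B$, it suffices to add a new
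variable $c'_i$ whenever coordinate $i$ is set to $0$. The lower bound is preserved, as we
recover $P$ by setting $c'=0$.
\end{remark}

\section{Circuits from Interactive Proofs}\label{games}

A circuit made of maxima and averages evaluates a game against nature~\cite{Pap85}, and
its gates are the positions of the game. We need a game with few positions in which the
player is forced to remember a long word. For this we use multilinear extensions and the
reduction of two claims to one along a line. Both are standard tools for interactive
proofs~\cite{LFKN92,BFL91}, and both are used with space-bounded verifiers
in~\cite{FL93,GKR15}. Ordinary soundness is not enough for us, because the expected
outcome of \emph{every} strategy must lie in a prescribed 0/1 polytope. This is the role
of part~(b) of the lemma below.

A \emph{table} with $n$ rows is a triangular 0/1 array $Z=(z_{ji})_{1\le i\le j\le n}$.
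Row $j$ is \emph{correct} if $z_{ji}=z_{ii}$ for all $i\le j$, that is, if it repeats the
diagonal. For $x\in\{0,1\}^n$, let $T(x)$ be the table with diagonal $x$ whose rows are
all correct. Any other table is \emph{faulty}. The \emph{stem} of $Z$ is the word
$z_{11}\dots z_{\ell\ell}$, where $\ell$ is the largest index such that rows
$1,\dots,\ell$ are correct. Two words are \emph{incomparable} if neither is a prefix of
the other. Two tables are \emph{compatible} if they are equal and not faulty, or if their
stems are incomparable. Finally, $\varphi(Z)=(z_{jj}z_{ji})_{i\le j}$ is the array obtained
by erasing the rows which end in $0$.

Fix sets $R_j\subseteq\{0,1\}^j$ for $1\le j\le n$. We assume that each $R_j$ is a union of
at most four subcubes, and that the last coordinate is constant on each of these
subcubes. A table is \emph{legal} if its $j$-th row lies in $R_j$ for every $j$.

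\begin{lemma}\label{protocol}
Assume that some $T(x)$ is legal. There is a polytope $Q$, computed by a scalar circuit
of size $2^{O(\log^2(n+1))}$, such that:
\begin{itemize}
\item[(a)] $\varphi(T(x))\in Q$ whenever $T(x)$ is legal;
\item[(b)] for every $q\in Q$ there is a random pair $(Z,Z')$ of legal tables which are
always compatible and satisfy $\ee\,\varphi(Z)=\ee\,\varphi(Z')=q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=\lfloor\log_2n\rfloor+1$, and let $\ff$ be the smallest field of characteristic $2$
with $|\ff|\ge2mn^2$. Choose distinct points $b_1,\dots,b_n\in\{0,1\}^m\subseteq\ff^m$. Let
$\chi_i$ be the multilinear polynomial which equals $1$ at $b_i$ and $0$ on the rest of
$\{0,1\}^m$. For a binary word $u$ of length at least $j$, put
$\hat u_j=\sum_{i\le j}u_i\chi_i$. This polynomial has degree at most $m$, we have
$\hat u_j(b_i)=u_i$ for $i\le j$, and $\hat u_0=0$.

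\medskip\noindent\emph{The game.}
A prover fills in a legal table, from the last row to the first. The game keeps a
\emph{claim} $(r,v)\in\ff^m\times\ff$. Initially $r=0$, and the prover chooses $v$. For
$j=n,n-1,\dots,1$, round $j$ has two stages.
\begin{enumerate}
\item The prover chooses one of the subcubes of $R_j$. This fixes $z_{jj}$, and $v$ is
replaced by $v-z_{jj}\chi_j(r)$.
\item For $i=1,\dots,j-1$, the prover chooses a value $z_{ji}$ allowed by this subcube, and
a univariate polynomial $g$ over $\ff$ of degree at most $m$ with $g(0)=v$ and
$g(1)=z_{ji}$. Then $t\in\ff$ is drawn uniformly at random, and the claim is replaced by
$(r+t(b_i-r),\,g(t))$.
\end{enumerate}
Strategies are deterministic and may depend on all earlier draws. A strategy is
\emph{valid} if the game ends with $v=0$ for all outcomes of the draws. Let $Q$ be the
convex hull of the vectors $\ee\,\varphi(Z)$, where $Z$ is the random table written by a
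valid strategy.

If $T(x)$ is legal, the prover can write it. He starts with $v=\hat x_n(0)$, and in round
$j$ he always chooses $g(t)=\hat x_{j-1}(r+t(b_i-r))$. Then $v=\hat x_{j-1}(r)$ throughout
the second stage of round $j$, so this strategy is valid. This proves~(a).

\medskip\noindent\emph{The circuit.}
A position consists of the indices $j$ and $i$, the stage, the current subcube and claim,
and the polynomial $g$ if a draw is pending. There are $O(n^2|\ff|^{2m+2})$ positions, and
each of them has $O(|\ff|^{m+1})$ successors. Attach to each position the convex hull of
the expected contributions of the remaining moves to $\varphi(Z)$, over all strategies which
are valid from that position on.

At the end of the game this polytope is $\{0\}$ if $v=0$, and it is empty otherwise. Before a
move of the prover, it is the convex hull of the polytopes of the successors, each
translated by the contribution of the move. That contribution is $0$ or a unit vector, and
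it is determined by the position and the move since the subcube fixes $z_{jj}$. Before a
draw, the polytope is the Minkowski sum of the polytopes of the $|\ff|$ successors, divided
by $|\ff|$; it is empty if one of them is. After deleting the positions with an empty
polytope, we have a scalar circuit of the required size for $Q$. As $|\ff|$ is a power of
two, the only scalar needed is $1/2$.

\medskip\noindent\emph{Soundness.}
Fix a valid strategy, with random table $Z$, and a word $u$ of length $\ell<n$. Let
$\mathcal A_u$ be the event that the stem of $Z$ is a prefix of $u$ (possibly equal to $u$),
and let $\mathcal B_u$ be the event that it is incomparable with $u$. We claim that
\begin{equation}\label{sound}
\Pr[\mathcal A_u]\le\Pr[\mathcal B_u].
\end{equation}
Call an entry $z_{ji}$ with $i<j\le\ell+1$ a \emph{lie} if $z_{ji}\ne u_i$, and let $\mathcal E$
be the event that $Z$ contains a lie. If neither $\mathcal A_u$ nor $\mathcal B_u$ occurs,
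the stem properly extends $u$. Rows $1,\dots,\ell+1$ are then correct and contain no lie.
Thus $\mathcal E\subseteq\mathcal A_u\cup\mathcal B_u$.

Consider a draw in a round $j\le\ell+1$, and put $g^*(t)=\hat u_{j-1}(r+t(b_i-r))$. Call the
draw \emph{lucky} if $g$ and $g^*$ are different polynomials but agree at the drawn value $t$.
Whatever happened before it, a draw is lucky with probability at most $m/|\ff|$. There are
fewer than $n^2$ draws. By conditioning on the history up to the first lie, we see that the
probability that a lie is told and is followed by a lucky draw is at most
$\Pr[\mathcal E]/2$.

Suppose now that $\mathcal A_u$ occurs, and let the stem be $u_1\dots u_k$ with $k\le\ell$. Row
$k+1$ is not correct, so $z_{k+1,i}\ne u_i$ for some $i\le k$. This is a lie, and at this
move $g(1)\ne g^*(1)$. Assume that no later draw is lucky. After the next draw we have
$v\ne\hat u_k(r)$. From then on, $v\ne\hat u_{j-1}(r)$ throughout the second stage of every
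round $j$. Indeed, this inequality says that $g(0)\ne g^*(0)$, so it survives a draw which is
not lucky. It also survives the first stage of a round $j\le k$, because $z_{jj}=u_j$. The
game therefore ends with $v\ne\hat u_0(r)=0$, which contradicts validity. Hence on
$\mathcal A_u$ some lie is followed by a lucky draw, and
\[
\Pr[\mathcal A_u]\le\tfrac12\Pr[\mathcal E]\le\tfrac12\bigl(\Pr[\mathcal A_u]+\Pr[\mathcal B_u]\bigr).
\]
This proves~(\ref{sound}).

\medskip\noindent\emph{The coupling.}
The set of points $q$ for which (b) holds is convex. So it suffices to couple two copies of
the distribution $\mu$ of $Z$ in such a way that they are always compatible. For a set $I$ of
tables, let $N(I)$ be the set of tables compatible with some member of $I$. By the weighted
form of Hall's theorem, the coupling exists if $\mu(N(I))\ge\mu(I)$ for all $I$.

Let $I_0=I\setminus N(I)$. No two tables of $I_0$, equal or not, are compatible. They are
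therefore faulty, and their stems are pairwise comparable. If $I_0$ is not empty, let $u$ be
the longest of these stems. Then $I_0\subseteq\mathcal A_u$ and
$\mathcal B_u\subseteq N(I_0)$, so (\ref{sound}) gives $\mu(I_0)\le\mu(N(I_0))$. This
inequality is trivial if $I_0$ is empty. Since compatibility is symmetric, $N(I_0)$ is
disjoint from $I$. We conclude that
\[
\mu(N(I))\ge\mu(I\cap N(I))+\mu(N(I_0))\ge\mu(I\cap N(I))+\mu(I_0)=\mu(I).\qedhere
\]
\end{proof}

\section{Large Shadows and Boolean Circuits}\label{applications}

For Theorem~\ref{shadow} we let a linear objective read off the binary digits of its
parameter, one digit per row. This kind of objective goes back to Carstensen's parametric
cut problems~\cite{Car83}. We keep two copies of every row. Once the copies disagree, all
later rows are left free, and this freedom absorbs the fractional points of
Lemma~\ref{protocol}.

\begin{proof}[Proof of Theorem~\ref{shadow}]
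For a binary word $x$ of length at least $j$, put $\rho_j(x)=x_j\cdot(x_1,\dots,x_j)$. This is
row $j$ of $\varphi(T(x))$. Let $V\subseteq\{0,1\}^d$ be the set of pairs $(W,W')$ of triangular
0/1 arrays with $n$ rows for which there are an index $a\in\{1,\dots,n\}$ and a word
$x\in\{0,1\}^{a-1}$ such that:
\begin{itemize}
\item[-] for $j<a$, row $j$ of both arrays is $\rho_j(x)$;
\item[-] row $a$ is $(x,1)$ in one array and $0$ in the other.
\end{itemize}
The rows after row $a$ are arbitrary. We say that the pair \emph{splits at} $a$, and we take
$P=\conv V$.

\medskip\noindent\emph{The circuit.}
For each $a\le n$, apply Lemma~\ref{protocol} to tables with $a$ rows. We impose no condition
on the first $a-1$ rows, and we require the last row to end in $1$. Let $Q_a$ be the resulting
polytope. Let $\iota_a$ be the linear map which copies the first $a-1$ rows of an array into
both $W$ and $W'$, and row $a$ into $W$ only. Define $\iota'_a$ in the same way, with row $a$
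copied into $W'$ only. Let $C_a$ be the unit cube on the coordinates of the rows after $a$ in
both arrays. We claim that
\begin{equation}\label{formula}
P=\conv\bigcup_{a=1}^n\Bigl((\iota_aQ_a+C_a)\cup(\iota'_aQ_a+C_a)\Bigr).
\end{equation}
This identity gives a scalar circuit of size $d^{O(\log d)}$.

By part~(a) of the lemma, the right-hand side contains $V$. For the other inclusion it is
enough, by symmetry, to show that $\iota_aq+y\in P$ when $q\in Q_a$ and $y$ is a vertex of
$C_a$. Let $(Z,Z')$ be the random pair of part~(b). Fill the first $a$ rows of $W$ with
$\varphi(Z)$. Fill the first $a-1$ rows of $W'$ with those of $\varphi(Z')$, and its row $a$
with zeros. Fill the remaining rows of both arrays with $y$. The expectation of $(W,W')$ is
$\iota_aq+y$, so it remains to check that $(W,W')$ always lies in $V$.

If $Z=Z'$ is not faulty, the pair lies in $V$ and splits at $a$. Otherwise the stems are
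incomparable. Let $j$ be the first position where they differ, and let $x\in\{0,1\}^{j-1}$ be
their common prefix. We have $j<a$, because both diagonals end in $1$. The first $j$ rows of
both tables are correct. Hence the rows $i<j$ of $W$ and $W'$ equal $\rho_i(x)$, and row $j$ is
$(x,1)$ in one array and $0$ in the other. The pair lies in $V$ and splits at $j$. This
proves~(\ref{formula}).

\medskip\noindent\emph{The line.}
Put $L=n-1$ and $M=2^{L+4}$. For $j\le L$, give a row $w\in\{0,1\}^j$ of either array the
weight $M^{-j}\gamma_j(w)$, where
\[
\gamma_j(w)=\lambda w_j-\sum_{i\le j}2^{L-i}w_i .
\]
Rows of index $n$ have weight $0$. The total weight is a linear function of $(W,W')$ with a
coefficient vector of the form $\alpha+\lambda\beta$.

Fix $x\in\{0,1\}^L$ and take $\lambda=\frac12+\sum_i2^{L-i}x_i$. Then $|\gamma_j|\le2^L$ on all
0/1 rows, $\gamma_j(0)=0$, and
\[
\gamma_j(x_1,\dots,x_{j-1},1)=\tfrac12-2^{L-j}+\sum_{i\ge j}2^{L-i}x_i .
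\]
This number is at least $1/2$ if $x_j=1$, and at most $-1/2$ if $x_j=0$. So among the two rows
$0$ and $(x_1,\dots,x_{j-1},1)$, the row $\rho_j(x)$ is the better one by at least $1/2$.

Let $v_x$ be one of the two pairs of $V$ which split at $n$ with word $x$. Both have the same
weight. Any pair $v\in V$ other than these two differs from $v_x$ in a row of index at most
$L$. Let $j$ be the smallest such index. The pair $v$ does not split before $j$, so each of its
two rows of index $j$ is $0$ or $(x_1,\dots,x_{j-1},1)$. Compared with $v_x$, it loses at least
$M^{-j}/2$ in these rows. In the later rows it gains at most
\[
2\cdot2^{L+1}\sum_{k>j}M^{-k}=\frac{2^{L+2}}{M-1}\,M^{-j}<M^{-j}/2 .
\]
Thus $v_x$ is optimal in a neighbourhood of this value of $\lambda$, where
$h_P(\alpha+\lambda\beta)$ has slope $2\sum_jM^{-j}x_j$. These $2^L$ slopes are distinct.
\end{proof}

The number of pieces on a line bounds the depth from below, as in Mulmuley's lower
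bounds~\cite{Mul99}. The bound holds even if subtraction is allowed.

\begin{corollary}\label{depth}
Let $P$ be the polytope of Theorem~\ref{shadow}.
\begin{enumerate}
\item Every circuit for $h_P$ with gates $\max$ and $+$ of fan-in two, and multiplications by
arbitrary real constants, has depth $\Omega(\sqrt d)$.
\item Every ReLU network for $h_P$ with $t$ hidden layers of width $w$ satisfies
$t\log(w+1)=\Omega(\sqrt d)$.
\item If $k\ge1$ is an integer and $kP$ has a tropical circuit of size $s$, then
$\log(kd)\log(skd)=\Omega(\sqrt d)$. In particular, $s=2^{\Omega(d^{3/10})}$ for all
$k\le2^{d^{1/5}}$.
\end{enumerate}
\end{corollary}
\begin{proof}
On a line, the sum or the maximum of two functions with at most $p$ pieces has at most $4p$
pieces. So a circuit of depth $t$ yields at most $4^t$ pieces. A layer of $w$ ReLU neurons cuts
each interval on which the earlier neurons are affine into at most $w+1$ intervals. This proves
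the first two statements.

For the third, replace $\max$, $+$ and $0$ by $+$, $\times$ and $1$. We obtain a monotone
arithmetic circuit of size $s$ for a polynomial with Newton polytope $kP$, whose degree is at
most $kd$. The depth reduction of~\cite{VSBR83} preserves monotonicity, and gives a circuit of
fan-in two and depth $O(\log(kd)\log(skd))$ for the same polynomial. Now translate back,
replacing positive constants by $0$, divide the output by $k$, and apply the first statement.
\end{proof}

\begin{remark}
Some bound on $k$ is necessary. A path in our circuit for $P$ meets $O(d\log d)$
multiplications by $1/2$. Clearing denominators by repeated doubling gives a tropical circuit of
size $d^{O(\log d)}$ for $kP$, for some $k=2^{O(d\log d)}$.
\end{remark}

We now turn to the simulation of Boolean circuits. The converse part of Theorem~\ref{boolean}
is proved in the appendix.

\begin{proof}[Proof of the first part of Theorem~\ref{boolean}]
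We may assume that $S$ is not empty. Number the nodes of the Boolean circuit $1,\dots,n$ in
topological order, with the $k$ inputs first and the output gate last. For $j\le k$, let
$R_j=\{0,1\}^j$. For a gate $j$, let $R_j$ consist of the rows whose last entry is obtained by
applying this gate to the entries indexed by its two predecessors. In $R_n$ we also require the
last entry to be $1$. Each $R_j$ has the form assumed in Lemma~\ref{protocol}, and $T(x)$ is
legal exactly when $x$ is an accepting computation.

Let $Q$ be the polytope of the lemma. Let $\pi$ be the linear map which sends an array to
$(a,a)$, where $a$ is the vector of its first $k$ diagonal entries. Note that $\varphi$ does not
change the diagonal. It suffices to show that
\[
P[S^{(2)}]=\conv(\Odd_{2k}\cup\pi Q).
\]
By part~(a), $S^{(2)}\subseteq\pi Q$. By part~(b), every point of $\pi Q$ is a convex combination
of midpoints $(\pi Z+\pi Z')/2$, where $Z$ and $Z'$ are legal and compatible. If $Z=Z'$ is not
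faulty, the midpoint lies in $S^{(2)}$. Otherwise, let $j$ be the first position where the stems
differ. The two rows of index $j$ are correct, so they differ only in their last entry. As both
lie in $R_j$, node $j$ cannot be a gate. Hence $\pi Z$ and $\pi Z'$ are distinct even vectors, and
their midpoint lies in $\conv(\Odd_{2k})$ by Lemma~\ref{swap}.
\end{proof}

\section{Final Remarks}

Theorem~\ref{linear} rules out a general transfer of lower bounds from tropical circuits to
scalar circuits for 0/1 polytopes. Theorem~\ref{boolean} shows how far apart the two models are.
Exponential lower bounds for tropical circuits computing polytopes of the form $P[S]$ are
elementary. For scalar circuits, a bound of this strength on $P[S^{(2)}]$ would give a
superpolynomial lower bound on the Boolean circuit size of $S$. We leave three questions open.
\begin{enumerate}
\item Can the quasi-polynomial bounds in Theorems~\ref{shadow} and~\ref{boolean} be made
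polynomial? The overhead comes from Lemma~\ref{protocol}, where a position stores $\Theta(\log n)$
elements of a field of polynomial size.
\item Can a 0/1 polytope in $\rr^d$ with a scalar circuit of size $2^{o(d)}$ have a shadow with
$2^{\Omega(d)}$ vertices?
\item Our polytopes were designed for the purpose. Do scalar gates give a superpolynomial saving
for the polytope of a classical optimization problem?
\end{enumerate}

\appendix
\section*{Appendix: from scalar circuits to Boolean circuits}

We prove the second part of Theorem~\ref{boolean}. Write $P=P[S^{(2)}]$. Given $a\in\{0,1\}^k$ with
$|a|$ ones, let $c=2(a,a)-\mathbf1\in\{-1,1\}^{2k}$. For a 0/1 vector $z$, the value
$\langle c,z\rangle$ is $2|a|$ minus the Hamming distance from $z$ to $(a,a)$. All neighbours of
$(a,a)$ are odd. Therefore $h_P(c)=2|a|$ if $a\in S$, and $h_P(c)=2|a|-1$ otherwise. It is enough to
evaluate $h_P(c)$ with an error smaller than $1/2$.

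The scalars of the circuit are arbitrary real numbers, so we normalize before rounding. Each gate
$g$ computes the support function $h_g$ of a polytope in the nonnegative orthant. Let $N_g$ be the
largest coordinate sum on this polytope. Put $f_g=h_g/N_g$, or $f_g=0$ if $N_g=0$. Then $|f_g|\le1$ on
$\{-1,1\}^{2k}$, and a scalar gate does not change $f_g$. At any other gate with $N_g>0$ and
predecessors $g_1,g_2$, we have
\[
f_g=\max(\alpha f_{g_1},\beta f_{g_2})\qquad\text{or}\qquad f_g=\alpha f_{g_1}+\beta f_{g_2},
\]
where $\alpha=N_{g_1}/N_g$ and $\beta=N_{g_2}/N_g$ lie in $[0,1]$.

Round these constants and all intermediate values to $p$ binary places, keeping the values in
$[-1,1]$. If the errors at the predecessors of a gate are at most $\varepsilon$, the error at the gate
is at most $2\varepsilon+O(2^{-p})$. The error at the output is thus $O(2^{s-p})$. To recover $h_P(c)$ we
multiply by the integer $N_{\mathrm{out}}\le2k$, so $p=s+O(\log k)$ places suffice. The computation
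consists of $O(s)$ arithmetic operations and comparisons on numbers of $O(s)$ bits, and it has a
Boolean circuit of size $s^{O(1)}$.~$\Box$

\end{document}
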